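\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{algorithm}{Algorithm}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\MIV}{\mathrm{MIV}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{\textbf{Internal Validity Beyond Weighted Estimands:\\ Staggered Adoption with Unrestricted Latent Factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
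\noindent How large is the largest subpopulation whose average treatment effect a research design can recover? We study this question over all estimands, linear or not. If the model for untreated outcomes is convex, as under parallel trends, a weighted estimand is optimal. This fails once parallel trends is relaxed to allow for $r$ latent factors. Without a rank condition, no weighted average of treatment effects is identified in that model. We show that staggered adoption nevertheless identifies the exact average effect of a latent subpopulation, and we derive the largest size that can be guaranteed in every design. In a long uniform rollout it is $1/(2r+1)$ of the treated population, and the average effect on the treated is identified up to $\sqrt{2r}$ standard deviations of the effects, however large the confounding. We also obtain the minimax rate of estimation at each level $\delta$ of internal validity, which in this rollout is $(NT)^{-1/2+r/\lfloor 1/\delta\rfloor}$ when $1/\delta$ is not an integer. The rate is attained without knowing $r$. A nearly optimal estimator requires only ridge synthetic controls and linear programming.
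\end{abstract}

\section{Introduction}

When the average treatment effect is out of reach, applied researchers often settle for the average effect in a subpopulation. Poirier and S{\l}oczy\'nski (2026) measure what is lost in this compromise. For a weighted average of treatment effects with nonnegative weights, they show that the largest subpopulation it represents has size $a_{\max}^{-1}$, the reciprocal of the largest normalized weight. They call this the measure of internal validity (MIV). Their analysis grades an estimand that has already been chosen. In this paper we ask for the highest internal validity that \emph{any} estimand can attain in a given design, and for the statistical cost of attaining it.

The question is most pressing when no weighted average is identified. Consider a panel in which cohort $G=g$ adopts a treatment in period $g$. The leading alternative to parallel trends, and the usual justification for synthetic controls, is the factor model
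\begin{equation}\label{eq:model}
\E[Y_t(0)\mid G=g]=\theta_g+\gamma_t+\lambda_g^\top f_t,\qquad \lambda_g,f_t\in\R^r .
\end{equation}
Standard identification arguments add a rank condition: every factor that matters after treatment must also be visible in the untreated data. This excludes, for example, a new shock that affects only the cohorts already treated. The data cannot verify this exclusion. If a single factor may violate it, the identified set of every weighted average of effects is the real line.

We show that much can still be learned. Associate with each treated cell $(g,t)$ its \emph{exposure window} $\{g,\ldots,t\}$, and let $\delta_k$ be the smallest share of the target population whose windows avoid a set of $k$ dates. This number depends only on the design. Our main results impose no rank condition and leave treatment effects unrestricted.

First, the highest MIV attainable under \eqref{eq:model} is exactly $\delta_{2r}$ (Theorem \ref{thm:main}). That is, some identified number always equals the average effect in a subpopulation of size at least $\delta_{2r}$, and no larger size can be guaranteed. This estimand is necessarily nonlinear. It also has the smallest possible worst-case bias for the average treatment effect on the treated (ATT), measured in standard deviations of the effects (Proposition \ref{prop:bounds}). In a long uniform rollout, $\delta_{2r}$ tends to $1/(2r+1)$ and the bias bound tends to $\sqrt{2r}$.

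Second, we derive the tradeoff between internal validity and precision (Theorem \ref{thm:minimax}). Suppose the factor component is bounded and the researcher wants the average effect in some subpopulation of size at least $\delta\le\delta_{2r}$. With $N$ units and a fixed number of periods, the minimax error is of order
\begin{equation}\label{eq:rate}
N^{-1/2+r/m},\qquad m=\min\{k:\delta_k<\delta\}.
\end{equation}
In a uniform rollout over $T\to\infty$ periods, the same formula holds with $NT$ in place of $N$ and $m=\lfloor1/\delta\rfloor$, provided $1/\delta$ is not an integer. These rates are uniform over strong, weak, and invisible factors. One estimator attains them for all $r$ at once.

Both results build on a formula for the best attainable MIV under any model for mean untreated outcomes (Theorem \ref{thm:general}). It implies that weighted estimands are optimal whenever the model is convex. The gain from nonlinear estimands thus comes entirely from nonconvexity.

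\subsection*{Implications for Empirical Practice}

A researcher with a staggered design can compute $\delta_2,\delta_4,\ldots$ before seeing any outcomes. These numbers describe what the design can still deliver if one, two, or more latent factors violate parallel trends in an undetectable way. They are large when adoption is spread out and the target emphasizes short exposures. They are zero when all units adopt together. Algorithm \ref{alg:lp} then combines cell-level synthetic control estimates into a single estimate with a finite-sample guarantee, which can be reported next to an estimate that relies on a rank condition.

\subsection*{Literature Review}

Our starting point is Poirier and S{\l}oczy\'nski (2026), whose measure we extend to nonlinear estimands. An estimand with a positive MIV is weakly causal in the sense of Blandhol et al.\ (2022).

For factor models, Xu (2017), Bai and Ng (2021), Callaway and Tsyawo (2023), and Yan and Wainwright (2024) recover heterogeneous effects under rank or eigenvalue conditions on the untreated data. Wang (2022) studies when a staircase pattern has a unique low-rank completion. Our results concern what all completions have in common when uniqueness fails. Cardoso, Ferman, and Fernandes (2026) show that the estimator of Bai (2009) may not recover any interpretable average effect. Juodis and Weidner (2026) show that it recovers a variance-weighted effect when treatment varies conditional on the latent heterogeneity, which excludes the deterministic adoption patterns allowed here.

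Zhu (2019) derives limits on inference with weak factors, and Armstrong, Weidner, and Zeleneev (2022) construct robust confidence intervals for a regression coefficient. Alexopoulos (2026) adapts their approach to the ATT under an assumed bound on the imputation error, in the spirit of Rambachan and Roth (2023). We need no such assumption. The closest idea is due to Chen (2023), who shows that synthetic control has low regret on average over hypothetical adoption dates. We use the realized adoption dates, which may depend arbitrarily on the factors, and obtain exact identification and matching lower bounds.

Several of our tools are borrowed. Section \ref{sec:example} parallels the majority rule for invalid instruments (Han, 2008; Kang et al., 2016). The function $V$ below is the zonoid depth of Koshevoy and Mosler (1997). The optimality of weighted estimands in convex models is analogous to the optimality of affine rules in optimal recovery (see Donoho, 1994). Log-determinants are a familiar surrogate for rank (Fazel, Hindi, and Boyd, 2003), and telescoping them is standard in online learning (Hazan, Agarwal, and Kale, 2007).

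\subsection*{Plan of the Paper and Notation}

Section \ref{sec:example} gives an example, and Section \ref{sec:general} develops the general framework. Sections \ref{sec:staggered} and \ref{sec:bounds} contain the identification results. Section \ref{sec:estimation} treats estimation and inference, and Section \ref{sec:conclusion} concludes. All proofs are in the appendix.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $z_+=\max\{z,0\}$. The relation $a\asymp b$ means that $a/b$ is eventually bounded away from zero and infinity.

\section{Motivating Example}\label{sec:example}

Suppose three cohorts of equal size adopt in periods 2, 3, and 4, and a fourth is never treated. We are interested in their effects on impact, $\tau_{22}$, $\tau_{33}$, and $\tau_{44}$. Let $Z_{gt}$ be the difference-in-differences contrast between cohort $g$ and the never treated, from period 1 to period $t$. With one factor, normalized so that $\lambda_\infty=f_1=0$,
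\[
Z_{gt}=\lambda_gf_t+\tau_{gt}\1(t\ge g).
\]
Suppose there are no pre-trends, so that $Z_{32}=Z_{42}=Z_{43}=0$. Any one of $Z_{22},Z_{33},Z_{44}$ may still be biased by any amount, since the factor could affect only that cohort in only that period. Hence no weighted average of the three effects is identified.

However, the factor cannot bias two of them. If $\lambda_gf_g\ne0$ and $\lambda_hf_h\neq0$ for $g<h$, then $Z_{hg}=\lambda_hf_g\ne0$, which is a pre-trend. The median of $Z_{22},Z_{33},Z_{44}$ therefore lies between two true effects. It equals the average effect in a group made up of one entire cohort and a fraction of another, which is at least one third of the target population. We do not know which cohorts these are.

We will see that one third is optimal and that it can be attained whatever the pre-trends. The best uniform rate of estimation in this example is $N^{-1/6}$.

\section{Causal Representation of General Estimands}\label{sec:general}

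\subsection{Preliminaries}

The population is divided into a finite set of cells $\mathcal X$, and the cells in $\mathcal X_1\subseteq\mathcal X$ are treated. Let $F_x$ be the mean untreated potential outcome in cell $x$. Let $\tau_x$ be the average treatment effect in a treated cell, and set $\tau_x=0$ elsewhere. The array of mean observed outcomes is $M=F+\tau$.

A \emph{model} is a nonempty set $\mathcal F\subseteq\R^{\mathcal X}$ known to contain $F$. Nothing else is restricted. We call $(F,\tau)$ a \emph{structure}, and an \emph{estimand} is any real function $\beta(M)$. Two structures with the same $M$ can be generated with the same distribution of all observed variables, by shifting $Y(0)$ in treated cells. Our impossibility results therefore also cover estimands that use more than means.

The target population is described by a probability distribution $\pi$ on $\mathcal X_1$, with expectation $\E_\pi$. A \emph{subpopulation} includes a random fraction $w_x\in[0,1]$ of each treated cell, so it is regular in the sense of Poirier and S{\l}oczy\'nski (2026). Its size is $\E_\pi[w]$ and its average effect is $\E_\pi[w\tau]/\E_\pi[w]$. For $\delta\in(0,1]$, the average effects of subpopulations of size at least $\delta$ form a compact interval,
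\[
I_\delta(\tau)=\left\{\frac{\E_\pi[w\tau]}{\E_\pi[w]}:0\le w\le1,\ \E_\pi[w]\ge\delta\right\}=:\big[\underline\mu_\delta(\tau),\overline\mu_\delta(\tau)\big].
\]
The size of the largest subpopulation with average effect $b$ is
\[
V(b,\tau)=\max\{\E_\pi[w]:0\le w\le1,\ \E_\pi[w(\tau-b)]=0\}.
\]
Thus $V(b,\tau)\ge\delta$ if and only if $b\in I_\delta(\tau)$. Poirier and S{\l}oczy\'nski (2026, Theorem 4.2) compute this quantity as the MIV for a given effect function.

\begin{definition}[Internal Validity of an Estimand and of a Design]
Let
\[
\MIV(\beta)=\inf_{F\in\mathcal F,\ \tau}V\big(\beta(F+\tau),\tau\big)\qquad\text{and}\qquad\MIV^*=\sup_\beta\MIV(\beta).
\]
\end{definition}

This definition lets the subpopulation depend on $\tau$, whereas the uniform measure of Poirier and S{\l}oczy\'nski (2026, Theorem 4.1) uses one subpopulation for all $\tau$. The two agree for weighted estimands.

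\begin{proposition}[Weighted Estimands]\label{prop:weighted}
Suppose $\beta(F+\tau)=\E_\pi[a\tau]$ for all structures, where $\E_\pi[a]=1$. Let $a_{\max}$ be the maximum of $a$ on the support of $\pi$. Then $\MIV(\beta)=a_{\max}^{-1}$ if $a\ge0$ on that support, and $\MIV(\beta)=0$ otherwise.
\end{proposition}

\subsection{The Highest Attainable Internal Validity}

Let $\mathcal T(M)$ be the identified set for $\tau$. Collect the biases that the data cannot detect in
\[
\mathcal H=\{F'-F:\ F,F'\in\mathcal F,\ F_x=F'_x\text{ for all untreated }x\}.
\]

\begin{theorem}\label{thm:general}
For any model $\mathcal F$,
\[
\MIV^*=\inf_{H\in\mathcal H}V(0,H).
\]
This value is attained by letting $\beta^*(M)$ be a maximizer of $b\mapsto\inf_{\tau\in\mathcal T(M)}V(b,\tau)$, which exists. If $\mathcal F$ is convex and $\MIV^*>0$, it is also attained by a weighted estimand.
\end{theorem}

A weighted estimand needs a single subpopulation on which every undetectable bias averages to zero. By Theorem \ref{thm:general}, a general estimand only needs each such bias to average to zero on some subpopulation. Convexity makes these requirements equivalent. The next section shows how far apart they can be without it.

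\section{Quantifying the Internal Validity of Staggered Designs}\label{sec:staggered}

There are $T$ periods. Adoption dates lie in a nonempty set $\mathcal G\subseteq\{2,\ldots,T\}$, and there is a never-treated cohort, $g=\infty$. Cells are pairs $x=(g,t)$, and $x$ is treated if $t\ge g$. For the ATT, $\pi_{gt}$ is proportional to the size of cohort $g$, but any $\pi$ is allowed.

\begin{assumption}[At Most $r$ Factors]\label{as:factor}
$\mathcal F$ consists of all arrays $F_{gt}=\theta_g+\gamma_t+\lambda_g^\top f_t$ with $\theta_g,\gamma_t\in\R$ and $\lambda_g,f_t\in\R^r$.
\end{assumption}

The case $r=0$ is parallel trends. For $g\in\mathcal G$ and $t\in\{2,\ldots,T\}$, form the contrasts of Callaway and Sant'Anna (2021) with base period 1:
\begin{equation}\label{eq:Z}
Z_{gt}=(M_{gt}-M_{g1})-(M_{\infty t}-M_{\infty1})=L_{gt}+\tau_{gt},\qquad L_{gt}=(\lambda_g-\lambda_\infty)^\top(f_t-f_1).
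\end{equation}
The matrix $L$ has rank at most $r$ and is observed only in untreated cells.

\begin{proposition}[No Weighted Average Is Identified]\label{prop:none}
Suppose Assumption \ref{as:factor} holds with $r\ge1$, and $M$ is also compatible with $r-1$ factors. Then the identified set for $\E_\pi[a\tau]$ is $\R$ for every $a$ with $\E_\pi[a]=1$, even if $a$ depends on $M$.
\end{proposition}

This applies, in particular, whenever there are no pre-trends. To describe what remains identified, define for a set of dates $S\subseteq\{2,\ldots,T\}$ and an integer $k\geq0$
\begin{equation}\label{eq:delta}
U_S=\{(g,t)\in\mathcal X_1:\ S\cap[g,t]=\emptyset\}\qquad\text{and}\qquad\delta_k=\min_{|S|\le k}\pi(U_S).
\end{equation}
The sequence $\delta_k$ is nonincreasing, with $\delta_0=1$ and $\delta_{T-1}=0$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:factor}, for every set of adoption dates and every target $\pi$,
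\[
\MIV^*=\delta_{2r}.
\]
\end{theorem}

For intuition, take two factor structures that fit the untreated data. Their difference has rank at most $2r$ and vanishes in untreated cells. Cells with disjoint exposure windows form the diagonal of a triangular submatrix of this difference, so at most $2r$ of them can be nonzero. It follows that all disagreement is confined to windows containing one of $2r$ dates. Conversely, a permanent shock at date $s$ that affects only cohorts with $g\le s$ uses one factor, creates no pre-trend, and biases every window containing $s$. Each of the two structures can contain $r$ such shocks.

\begin{remark}[The Subpopulation Is Latent]
The subpopulation represented by $\beta^*$ depends on the structure, including the effects, and the researcher generally cannot describe it. Proposition \ref{prop:none} shows that this is unavoidable. Section \ref{sec:bounds} gives implications for the ATT that make no reference to this subpopulation.
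\end{remark}

\begin{remark}[Favorable Data]
Theorem \ref{thm:main} is a guarantee over all data distributions, while $\beta^*$ maximizes the guarantee at each $M$ separately. If a rank condition identifies the effects in a set of cells $U$, then $\beta^*(M)$ represents a subpopulation of size at least $\pi(U)$. If $\E_\pi[\tau]$ is identified at $M$, then $\beta^*(M)=\E_\pi[\tau]$.
\end{remark}

\subsection*{Illustrative Example: A Uniform Rollout}

Let $\mathcal G=\{2,\ldots,T\}$, let these cohorts have equal sizes, and let the target be the ATT. Removing $k\le T-1$ dates splits the others into runs of lengths $\ell_0,\ldots,\ell_k\geq0$, which sum to $T-1-k$. Of the $T(T-1)/2$ windows, $\sum_j\ell_j(\ell_j+1)/2$ lie within a run. This count is smallest when the runs are as equal as possible. Hence
\begin{equation}\label{eq:uniform}
\delta_k\ge\frac1{k+1}\left(1-\frac k{T-1}\right)\qquad\text{and}\qquad\lim_{T\to\infty}\delta_k=\frac1{k+1},
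\end{equation}
with equality in the first relation when $k+1$ divides $T$. As $r$ rises from 0 to 1 to 2, the internal validity of a long rollout falls from 1 to $1/3$ to $1/5$.

If the target is instead the effect $h$ periods after adoption, each date lies in at most $h+1$ of the $T-1-h$ relevant windows, and
\[
\delta_{2r}=\left(1-\frac{2r(h+1)}{T-1-h}\right)_+.
\]
For short horizons, the attainable internal validity is therefore close to one.

\section{Diagnostics and Bounds}\label{sec:bounds}

The diagnostic $\delta_k$ is the value of a linear program. For a vector $y=(y_2,\ldots,y_T)$ and a treated cell $x=(g,t)$, write $y[x]=y_g+\cdots+y_t$. Lemma \ref{lem:windows} shows that
\begin{equation}\label{eq:lp}
\delta_k=\min\Big\{\sum_x\pi_x(1-y[x])_+:\ y\ge0,\ \sum_sy_s\le k\Big\}.
\end{equation}

Poirier and S{\l}oczy\'nski (2026, Propositions 5.1 and 5.2) use the MIV to bound the target parameter. Their arguments apply to $\beta^*$. Here the resulting constants cannot be improved by any other use of the data.

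\begin{proposition}[Optimal Bounds on the Target]\label{prop:bounds}
Suppose Assumption \ref{as:factor} holds and $\delta=\delta_{2r}>0$.
\begin{enumerate}
\item For every structure,
\[
\big|\beta^*-\E_\pi[\tau]\big|\le\sqrt{1/\delta-1}\cdot\mathrm{SD}_\pi(\tau).
\]
No estimand satisfies this inequality for all structures with a smaller constant.
\item If all effects lie in a known interval $[\underline\tau,\overline\tau]$, then
\[
\E_\pi[\tau]\in\big[\delta\beta^*+(1-\delta)\underline\tau,\ \delta\beta^*+(1-\delta)\overline\tau\big].
\]
No valid bounds have a smaller worst-case width.
\end{enumerate}
\end{proposition}

Neither bound involves the magnitude of the factors. By contrast, the bias of any estimand that is linear in $M$ is unbounded when $r\geq1$, even under constant effects. To see this, note that every array $M$ is a linear combination of arrays with one nonzero cell, each of which is compatible with $\tau=0$ at any scale.

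\section{Estimation and Inference}\label{sec:estimation}

Theorem \ref{thm:main} uses exact equalities, and $\beta^*$ may be discontinuous. A factor can be too small to detect before adoption and yet be large afterward. We now determine how much precision this costs.

\subsection{A Finite-Sample Bound}

Let $\widehat Z$ be the sample analog of \eqref{eq:Z}. For a matrix $X$, let $\Phi(X)=\log\det(I+XX^\top)$. Fix an integer $m\ge1$, a size $\delta\in(0,\delta_{m-1}]$, and a scale $\eps>0$, and define
\[
\rho(X)=\eps\exp\{\Phi(X/\eps)/m\}.
\]
Our estimator is $\widehat\beta=(\widehat\beta^-+\widehat\beta^+)/2$, where
\begin{equation}\label{eq:estimator}
\widehat\beta^-=\sup_{\tau'}\Big\{\underline\mu_\delta(\tau')-\tfrac12\rho(\widehat Z-\tau')\Big\},\qquad
\widehat\beta^+=\inf_{\tau'}\Big\{\overline\mu_\delta(\tau')+\tfrac12\rho(\widehat Z-\tau')\Big\},
\end{equation}
and $\tau'$ ranges over all arrays that vanish in untreated cells. Each candidate $\tau'$ is penalized by the complexity of the untreated outcomes it implies. The estimator does not use the number of factors or their size.

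\begin{theorem}\label{thm:oracle}
For every matrix $\widehat Z$, the estimator $\widehat\beta$ is finite, and for every array of effects $\tau$,
\[
\dist\big(\widehat\beta,I_\delta(\tau)\big)\le\tfrac12\rho(\widehat Z-\tau).
\]
If $\widehat Z=L+\tau+\xi$ with $\rank(L)\le r$ and $\|\xi\|_F\le\eps$, then
\begin{equation}\label{eq:budget}
\Phi\big((\widehat Z-\tau)/\eps\big)\le1+2r\log\big(2+\|L\|/\eps\big),
\end{equation}
and therefore $\dist(\widehat\beta,I_\delta(\tau))\le2\eps\,(2+\|L\|/\eps)^{2r/m}$.
\end{theorem}

This result is deterministic. The matrix $\xi$ may contain both sampling error and departures from an exact factor structure.

\subsection{The Tradeoff Between Internal Validity and Precision}

\begin{assumption}[Sampling]\label{as:sampling}
The adoption dates $G_1,\ldots,G_N$ are fixed, and $Y_{it}=M_{G_it}+u_{it}$ with $\E[u_{it}]=0$. For every array $c$ that sums to zero within each unit, $\var(\sum_{i,t} c_{it}u_{it})\le\sigma^2\sum_{i,t} c_{it}^2$. Assumption \ref{as:factor} holds with $|\lambda_g^\top f_t|\le B$ in all cells.
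\end{assumption}

The errors may be heteroskedastic and dependent, and may contain unit effects. Fix $\alpha\in(0,1/2)$. Let $\mathcal R(\delta)$ be the infimum of all $\eta$ for which some estimator $\check\beta$, based on the unit-level data, satisfies
\begin{equation}\label{eq:coverage}
\mathbb P\big(\dist(\check\beta,I_\delta(\tau))\le\eta\big)\ge1-\alpha
\end{equation}
under every distribution allowed by Assumption \ref{as:sampling}. Condition \eqref{eq:coverage} says that the interval $\check\beta\pm\eta$ covers the average effect of some subpopulation of size at least $\delta$. If $\mathrm{SD}_\pi(\tau)\le\overline\sigma_\tau$, adding $\overline\sigma_\tau\sqrt{1/\delta-1}$ to $\eta$ gives a confidence interval for $\E_\pi[\tau]$, as in Proposition \ref{prop:bounds}.

\begin{theorem}[Minimax Rates]\label{thm:minimax}
Fix $r\ge1$, $B>0$, $\sigma>0$, and $\delta\in(0,1]$. Consider either of the following settings.
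\begin{enumerate}
\item Short panels: $T$, $\mathcal G$, and $\pi$ are fixed, $N\to\infty$, and all cohort shares are bounded away from zero. Let $m=\min\{k:\delta_k<\delta\}$.
\item Long panels: the rollout is uniform, with $q\ge1$ units in each adopting cohort and $q(T-1)$ never-treated units, the target is the ATT, and $T\to\infty$ with $q$ arbitrary. Suppose $1/\delta$ is not an integer, and let $m=\lfloor1/\delta\rfloor$.
\end{enumerate}
If $m\le2r$, then $\mathcal R(\delta)$ is bounded away from zero. If $m>2r$, then
\[
\mathcal R(\delta)\asymp(NT)^{-1/2+r/m}.
\]
This rate is attained by the estimator \eqref{eq:estimator}, applied in long panels to block averages, with tuning parameters that depend on neither $r$ nor $B$.
\end{theorem}

The exponent is a step function of $\delta$. In a long rollout with one factor, consistent estimation is impossible for $\delta>1/3$. The rate is $(NT)^{-1/6}$ for $\delta\in(1/4,1/3)$ and $(NT)^{-1/4}$ for $\delta\in(1/5,1/4)$, and it approaches the parametric rate as $\delta$ falls to zero.

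To see where the exponent comes from, let $\eps$ be the noise level. A factor can hide below $\eps$ in untreated cells while growing over time, but boundedness limits its total growth to a multiple of $1/\eps$. Two competing structures thus have total growth $\eps^{-2r}$ at their disposal. To distort every subpopulation of size $\delta$, they must divide it among $m$ dates, which yields a bias of $\eps\cdot\eps^{-2r/m}$. Lemma \ref{lem:core} shows that this equal division is feasible even when $2r$ does not divide $m$.

\subsection{Computation with Ridge Synthetic Controls}

The optimization in \eqref{eq:estimator} is not convex, and we do not know whether it can be solved efficiently. The following procedure gives up one date in exchange for tractability. Its first step is a ridge version of synthetic control (Abadie, Diamond, and Hainmueller, 2010; Ben-Michael, Feller, and Rothstein, 2021).

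\begin{algorithm}[Aggregating Synthetic Controls]\label{alg:lp}
Fix $k\ge1$, $\delta\in(0,\delta_k]$, $\eps>0$, and $\Gamma>0$.
\begin{enumerate}
\item For each treated cell $x=(g,t)$, let $A$ be the submatrix of $\widehat Z$ with rows $g'>t$ and columns $s<g$. Let $b$ contain the entries of row $g$ in these columns, and $c$ the entries of column $t$ in these rows. With empty sums equal to zero, compute
\begin{align*}
\widetilde\tau_x&=\widehat Z_{gt}-c^\top(\eps^2I+AA^\top)^{-1}Ab,\\
v_x&=\tfrac12\log\big(1+b^\top(\eps^2I+A^\top A)^{-1}b\big)+\tfrac12\log\big(1+c^\top(\eps^2I+AA^\top)^{-1}c\big).
\end{align*}
\item Let $\mathcal N$ be the set of $\nu=(\nu_2,\ldots,\nu_T)\ge0$ with $\sum_s\nu_s\le\Gamma$ and $\nu[x]\ge v_x$ for all treated $x$. If it is empty, reject the value $\Gamma$. Otherwise, define
\[
\phi_\nu(x)=\Big(1-\frac{k(v_x+\nu[x])}{2\Gamma}\Big)_+.
\]
\item Solve one linear program for each $z\in\{\widetilde\tau_x:x\in\mathcal X_1\}$, and report
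\[
\widetilde\beta=\max_z\Big\{z-\frac1\delta\min_{\nu\in\mathcal N}\E_\pi\big[\phi_\nu\cdot(z-\widetilde\tau)_+\big]\Big\}.
\]
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:lp}
If $\Phi((\widehat Z-\tau)/\eps)\le\Gamma$, then $\mathcal N$ is nonempty and
\[
\dist\big(\widetilde\beta,I_\delta(\tau)\big)\le\eps\exp(\Gamma/k).
\]
\end{theorem}

Choose $\eps$ so that $\|\xi\|_F\le\eps$ with probability at least $1-\alpha$, and obtain $\Gamma$ from \eqref{eq:budget} using upper bounds on $r$ and $\|L\|$. Then $\widetilde\beta$ satisfies \eqref{eq:coverage} in finite samples, with $\eta=\eps\exp(\Gamma/k)$ of order $\eps^{1-2r/k}$. At this rate the algorithm has internal validity $\delta_k$, while the estimator \eqref{eq:estimator} has $\delta_{k-1}$. In a long uniform rollout, these shares are $1/(k+1)$ and $1/k$.

\section{Conclusion}\label{sec:conclusion}

We have treated internal validity as a property of a research design and optimized it over all estimands. Weighted estimands suffice in convex models. In staggered designs with $r$ unrestricted factors they identify nothing, while a nonlinear estimand represents a share $\delta_{2r}$ of the target population. The same sequence $\delta_k$ determines the best bounds on the ATT and the minimax rate at each level of internal validity. Covariates, sharp constants in the rates, and efficient computation of the exactly optimal estimator remain open.

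\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abadie, A., A. Diamond, and J. Hainmueller (2010): ``Synthetic Control Methods for Comparative Case Studies,'' \emph{Journal of the American Statistical Association}, 105, 493--505.

Alexopoulos, A. (2026): ``Bias-Robust Causal Inference for Panel Data,'' arXiv:2608.09837.

Armstrong, T. B., M. Weidner, and A. Zeleneev (2022): ``Robust Estimation and Inference in Panels with Interactive Fixed Effects,'' arXiv:2210.06639.

Bai, J. (2009): ``Panel Data Models with Interactive Fixed Effects,'' \emph{Econometrica}, 77, 1229--1279.

Bai, J. and S. Ng (2021): ``Matrix Completion, Counterfactuals, and Factor Analysis of Missing Data,'' \emph{Journal of the American Statistical Association}, 116, 1746--1763.

Ben-Michael, E., A. Feller, and J. Rothstein (2021): ``The Augmented Synthetic Control Method,'' \emph{Journal of the American Statistical Association}, 116, 1789--1803.

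Blandhol, C., J. Bonney, M. Mogstad, and A. Torgovitsky (2022): ``When Is TSLS Actually LATE?'' NBER Working Paper 29709.

Callaway, B. and P. H. C. Sant'Anna (2021): ``Difference-in-Differences with Multiple Time Periods,'' \emph{Journal of Econometrics}, 225, 200--230.

Callaway, B. and E. S. Tsyawo (2023): ``Treatment Effects in Staggered Adoption Designs with Non-Parallel Trends,'' arXiv:2308.02899.

Cardoso, M., B. Ferman, and M. Fernandes (2026): ``Treatment-Effect Heterogeneity and Interactive Fixed Effects: Can We Control for Too Much?'' arXiv:2604.27187.

Chen, J. (2023): ``Synthetic Control as Online Linear Regression,'' \emph{Econometrica}, 91, 465--491.

Donoho, D. L. (1994): ``Statistical Estimation and Optimal Recovery,'' \emph{Annals of Statistics}, 22, 238--270.

Fazel, M., H. Hindi, and S. Boyd (2003): ``Log-Det Heuristic for Matrix Rank Minimization with Applications to Hankel and Euclidean Distance Matrices,'' \emph{Proceedings of the American Control Conference}.

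Han, C. (2008): ``Detecting Invalid Instruments Using $L_1$-GMM,'' \emph{Economics Letters}, 101, 285--287.

Hazan, E., A. Agarwal, and S. Kale (2007): ``Logarithmic Regret Algorithms for Online Convex Optimization,'' \emph{Machine Learning}, 69, 169--192.

Horn, A. (1954): ``On the Eigenvalues of a Matrix with Prescribed Singular Values,'' \emph{Proceedings of the American Mathematical Society}, 5, 4--7.

Juodis, A. and M. Weidner (2026): ``Factor-Augmented Panel Regressions and Variance-Weighted Treatment Effects,'' arXiv:2604.18078.

Kang, H., A. Zhang, T. T. Cai, and D. S. Small (2016): ``Instrumental Variables Estimation with Some Invalid Instruments and Its Application to Mendelian Randomization,'' \emph{Journal of the American Statistical Association}, 111, 132--144.

Koshevoy, G. and K. Mosler (1997): ``Zonoid Trimming for Multivariate Distributions,'' \emph{Annals of Statistics}, 25, 1998--2017.

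Poirier, A. and T. S{\l}oczy\'nski (2026): ``Quantifying the Internal Validity of Weighted Estimands,'' arXiv:2404.14603, version of July 28, 2026.

Rambachan, A. and J. Roth (2023): ``A More Credible Approach to Parallel Trends,'' \emph{Review of Economic Studies}, 90, 2555--2591.

Rockafellar, R. T. and S. Uryasev (2000): ``Optimization of Conditional Value-at-Risk,'' \emph{Journal of Risk}, 2, 21--41.

Wang, F. (2022): ``Uniqueness of Low Rank Matrix Completion and Schur Complement,'' arXiv:2206.15018.

Xu, Y. (2017): ``Generalized Synthetic Control Method,'' \emph{Political Analysis}, 25, 57--76.

Yan, Y. and M. J. Wainwright (2024): ``Entrywise Inference for Missing Panel Data: A Simple and Instance-Optimal Approach,'' arXiv:2401.13665.

Zhu, Y. (2019): ``How Well Can We Learn Large Factor Models Without Assuming Strong Factors?'' arXiv:1910.10382.
\par\endgroup

\appendix
\section{Proofs of Identification Results}

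\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Restrict attention to the support of $\pi$. If $a_x<0$, let $\tau$ be the indicator of cell $x$. Then $\beta<0$ while all effects are nonnegative, so $V(\beta,\tau)=0$.

If $a\ge0$, the subpopulation $w=a/a_{\max}$ shows that $V(\beta,\tau)\ge a_{\max}^{-1}$ for all $\tau$. For the reverse inequality, let $\tau$ be the indicator of a cell $x$ with $a_x=a_{\max}$. Any $w$ with average effect $\beta=\pi_xa_{\max}$ satisfies $\pi_xw_x=\pi_xa_{\max}\E_\pi[w]$, so $\E_\pi[w]\le a_{\max}^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $d=\inf_{H\in\mathcal H}V(0,H)$.

\smallskip\noindent\textbf{Step 1: Upper bound.} Take $H=F'-F\in\mathcal H$ and any $\delta\in(V(0,H),1]$. The structures $(F,H/2)$ and $(F',-H/2)$ generate the same $M$. The interval $I_\delta(H)$ does not contain zero, so $I_\delta(H/2)$ and $I_\delta(-H/2)$ are disjoint. No number lies in both, and hence $\MIV(\beta)<\delta$ for every $\beta$. Thus $\MIV^*\le d$.

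\smallskip\noindent\textbf{Step 2: Attainment.} For $\delta>0$, the set of $b$ with $\inf_{\tau\in\mathcal T(M)}V(b,\tau)\ge\delta$ is $\bigcap_{\tau\in\mathcal T(M)}I_\delta(\tau)$. These sets are compact and nested, so $\beta^*(M)$ exists. Suppose $d>0$, and take $\tau,\tau'\in\mathcal T(M)$. Since $\tau-\tau'\in\mathcal H$, some subpopulation of size at least $d$ has the same average effect under both. Hence $\underline\mu_d(\tau)\le\overline\mu_d(\tau')$. The number $\sup_{\tau\in\mathcal T(M)}\underline\mu_d(\tau)$ therefore lies in $I_d(\tau')$ for every $\tau'\in\mathcal T(M)$. It follows that $\MIV(\beta^*)\ge d$.

\smallskip\noindent\textbf{Step 3: Convex models.} If $\mathcal F$ is convex, then $\mathcal H$ is convex and symmetric, so each element of its span has a positive multiple in $\mathcal H$. Thus $V(0,H)\ge d$ on the whole span. Let $H_1,\ldots,H_p$ generate the span, and consider the compact convex set
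\[
\big\{(\E_\pi[wH_j])_{j\le p}:\ 0\le w\le1,\ \E_\pi[w]\ge d\big\}.
\]
If it did not contain the origin, strict separation would give an $H$ in the span with $\E_\pi[wH]>0$ for all such $w$, contradicting $V(0,H)\ge d$. So there is a $w$ of size at least $d$ with $\E_\pi[wH]=0$ for all $H\in\mathcal H$. For $a=w/\E_\pi[w]$, the parameter $\E_\pi[a\tau]$ is constant on each $\mathcal T(M)$ and $a_{\max}^{-1}\ge d$. Proposition \ref{prop:weighted} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:none}]
Write $M=F+\tau$, where $F$ has $r-1$ factors. Choose a treated cell $x$ with $\pi_xa_x\ne0$. Its indicator $E$ is an array of rank one. For any $c\in\R$, the structure $(F-cE,\tau+cE)$ satisfies Assumption \ref{as:factor}, generates $M$, and changes $\E_\pi[a\tau]$ by $c\pi_xa_x$.
\end{proof}

A \emph{chain} of length $m$ is a sequence of treated cells $(g_j,t_j)$ with
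\[
g_1\le t_1<g_2\le t_2<\cdots<g_m\le t_m.
\]
The cell $(g_j,t_l)$ is untreated whenever $l<j$. Hence, if $H$ vanishes in untreated cells, the matrix $(H_{g_jt_l})_{j,l\le m}$ is triangular and
\begin{equation}\label{eq:triangular}
\det\,(H_{g_jt_l})_{j,l\le m}=\prod_{j=1}^mH_{g_jt_j}.
\end{equation}
The next lemma uses two classical arguments: Gallai's greedy method for intervals, and rounding by a random shift.

\begin{lemma}\label{lem:windows}
If $C\subseteq\mathcal X_1$ contains no chain of length $k+1$, then $\pi(\mathcal X_1\setminus C)\ge\delta_k$. Moreover, \eqref{eq:lp} holds.
\end{lemma}

\begin{proof}
Select a cell $(g,t)\in C$ with the smallest $t$, add $t$ to a set $S$, delete from $C$ all cells whose windows contain $t$, and repeat. Each surviving cell $(g',t')$ has $t'\geq t$ and hence $g'>t$. The selected cells thus form a chain, so $|S|\le k$. Every cell of $C$ is eventually deleted, so $U_S\subseteq\mathcal X_1\setminus C$. This proves the first claim.

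Taking $y$ to be the indicator of a set of dates shows that the right side of \eqref{eq:lp} is at most $\delta_k$. Conversely, take a feasible $y$, and let $c_1=0$ and $c_s=y_2+\cdots+y_s$. Draw $\omega$ uniformly from $[0,1)$, and let $S$ be the set of dates $s$ for which $[c_{s-1},c_s)$ meets $\omega+\mathbb Z$. Then $|S|\le k$. A cell $x=(g,t)$ belongs to $U_S$ exactly when $[c_{g-1},c_t)$ misses $\omega+\mathbb Z$, which has probability $(1-y[x])_+$. Therefore $\sum_x\pi_x(1-y[x])_+=\E[\pi(U_S)]\ge\delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H=F'-F\in\mathcal H$. It vanishes for $g=\infty$ and for $t=1$, so it is unchanged by the double differencing in \eqref{eq:Z}. Thus $H=L'-L$ in the remaining cells, and $\rank(H)\le2r$. By \eqref{eq:triangular}, the cells where $H\ne0$ contain no chain of length $2r+1$. By Lemma \ref{lem:windows}, $H$ vanishes on a set of $\pi$-mass at least $\delta_{2r}$. Hence $V(0,H)\ge\delta_{2r}$.

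For the converse, let $S=\{s_1<\cdots<s_k\}$ with $k\le2r$, and put $s_0=1$. Define
\begin{equation}\label{eq:HS}
H^S_{gt}=\sum_{j=1}^k\1(s_{j-1}<g\le s_j)\,\1(t\ge s_j).
\end{equation}
This array equals one in treated cells outside $U_S$ and zero in all other cells. Divide its $k$ rank-one terms into two groups of at most $r$. Let $F'$ be the sum of the first group and $-F$ the sum of the second. Both arrays lie in $\mathcal F$ and vanish in untreated cells, so $H^S\in\mathcal H$. A subpopulation has $\E_\pi[wH^S]=0$ only if all its mass lies in $U_S$. Hence $V(0,H^S)=\pi(U_S)$, which equals $\delta_{2r}$ for an optimal $S$. The result follows from Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Fix a structure. By Theorems \ref{thm:general} and \ref{thm:main}, $\beta^*=\E_\pi[a\tau]$ for some $a$ with $0\le a\le1/\delta$ and $\E_\pi[a]=1$. Then $\var_\pi(a)\le1/\delta-1$, and the first inequality follows from Cauchy--Schwarz. The second follows from $\E_\pi[\tau]=\delta\beta^*+\E_\pi[(1-\delta a)\tau]$ and $1-\delta a\ge0$.

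Optimality is trivial if $\delta=1$. Otherwise, let $H=H^S$ for a set $S$ attaining $\delta_{2r}$. The effects $H/2$ and $-H/2$ are compatible with the same $M$. Their means are $\pm(1-\delta)/2$, and both have standard deviation $\sqrt{\delta(1-\delta)}/2$. Any estimand misses one of these means by at least $(1-\delta)/2$, which is $\sqrt{1/\delta-1}$ standard deviations. Similarly, effects equal to $\underline\tau$ and to $\underline\tau+(\overline\tau-\underline\tau)H$ in treated cells are compatible with the same $M$. Their means differ by $(1-\delta)(\overline\tau-\underline\tau)$.
\end{proof}

\section{Proofs for Section \ref{sec:estimation}}

By the Cauchy--Binet formula, $\exp\Phi(X)$ is one plus the sum of the squares of all minors of $X$. In particular, $\Phi(X)=\Phi(X^\top)$, and $\Phi$ cannot increase when rows or columns are deleted. We set $\Phi=0$ for an empty matrix.

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
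For square matrices $A$ and $A'$ of the same size, $A-A'$ is the product of the block row $(A\ \ I)$ and the block column with entries $I$ and $-A'$. Cauchy--Binet and Cauchy--Schwarz give
\begin{equation}\label{eq:CS}
\det(A-A')^2\le\exp\{\Phi(A)+\Phi(A')\}.
\end{equation}
Take two arrays of effects $\tau$ and $\tau'$, and write $\rho=\rho(\widehat Z-\tau)$ and $\rho'=\rho(\widehat Z-\tau')$. Given a chain $x_1,\ldots,x_m$, apply \eqref{eq:CS} to the corresponding submatrices of $(\widehat Z-\tau)/\eps$ and $(\widehat Z-\tau')/\eps$. By \eqref{eq:triangular} and the monotonicity of $\Phi$,
\[
\prod_{j=1}^m|\tau_{x_j}-\tau'_{x_j}|\le\eps^m\exp\Big\{\tfrac12\Phi\big((\widehat Z-\tau)/\eps\big)+\tfrac12\Phi\big((\widehat Z-\tau')/\eps\big)\Big\}=(\rho\rho')^{m/2}.
\]
The cells where $|\tau-\tau'|>\sqrt{\rho\rho'}$ therefore contain no chain of length $m$. By Lemma \ref{lem:windows}, the other treated cells have mass at least $\delta_{m-1}\ge\delta$. Averaging over them yields
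\[
\underline\mu_\delta(\tau)-\overline\mu_\delta(\tau')\le\sqrt{\rho\rho'}\le(\rho+\rho')/2.
\]
Since $\tau$ and $\tau'$ are arbitrary, $\widehat\beta^-\le\widehat\beta^+$. Hence, for every $\tau$,
\[
\underline\mu_\delta(\tau)-\rho/2\le\widehat\beta^-\le\widehat\beta\le\widehat\beta^+\le\overline\mu_\delta(\tau)+\rho/2,
\]
which proves the first claim.

Now let $\widehat Z-\tau=L+\xi$. The largest $r$ singular values of this matrix are at most $\|L\|+\eps$. By the Eckart--Young theorem, the squares of the others sum to at most $\|\xi\|_F^2\le\eps^2$. Using $1+(1+u)^2\le(2+u)^2$ for the former and $\log(1+u)\le u$ for the latter gives \eqref{eq:budget}. The last claim follows since $e^{1/m}/2\le2$.
\end{proof}

The lower bound in Theorem \ref{thm:minimax} needs a triangular matrix that is close to having low rank. Horn (1954) constructs matrices with prescribed eigenvalues and singular values. We also need all entries on and above the diagonal to be large and positive, so we give a direct construction.

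\begin{lemma}\label{lem:core}
Let $m>R\ge1$ be integers and let $z\ge1$. There are $m\times m$ matrices $Q$ and $A$ such that $Q$ is upper triangular and
\[
z^R\le Q_{jk}\le mz^m\ \text{ for }j\le k,\qquad\rank(A)\le R,\qquad\|Q-A\|\le m^{R+1}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Building blocks.} For $\ell\le R$ and $i\le m$, let $c_{\ell i}$ be the length of $[(i-1)R,iR]\cap[(\ell-1)m,\ell m]$. Then $\sum_ic_{\ell i}=m$ and $\sum_\ell c_{\ell i}=R$. Each set $W_\ell=\{i:c_{\ell i}>0\}$ consists of consecutive integers. If $i\in W_\ell$ and $i'\in W_{\ell'}$ with $\ell<\ell'$, then $(i-1)R<\ell m\le(\ell'-1)m<i'R$. Therefore
\begin{equation}\label{eq:order}
\max W_\ell\le\min W_{\ell'}\qquad\text{for }\ell<\ell'.
\end{equation}
Let $C_{\ell k}=\sum_{i\le k}c_{\ell i}$. Let $P_\ell$ have entries $z^{C_{\ell k}-C_{\ell,j-1}}$ for $(j,k)\in W_\ell\times W_\ell$ and zeros elsewhere. It has rank one, its entries lie in $[0,z^m]$, and those below the diagonal lie in $[0,1]$. Let $Q_\ell$ equal the upper triangular part of $P_\ell$ on $W_\ell\times W_\ell$, and the identity matrix elsewhere. Then $E_\ell=Q_\ell-P_\ell$ has entries in $[-1,1]$, so $\|E_\ell\|\le m$.

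\smallskip\noindent\textbf{Step 2: Entries of the product.} The matrix $Q_0=Q_R\cdots Q_1$ is nonnegative and upper triangular, with diagonal entries $z^{\sum_\ell c_{\ell i}}=z^R$. For $j<k$, its $(j,k)$ entry is a sum over paths from $j$ to $k$ that take one step in each of $Q_R,\ldots,Q_1$, in this order. Suppose a path of nonzero weight moves from $j'$ to $k'>j'$ in $Q_\ell$, so that $j',k'\in W_\ell$. By \eqref{eq:order}, at each earlier step $\ell'>\ell$ its position is at most $j'<\min W_{\ell'}$. At each later step $\ell'<\ell$ its position is at least $k'>\max W_{\ell'}$. At all these steps the path stays in place with weight one. Thus $(j',k')=(j,k)$, and the path has weight $(Q_\ell)_{jk}\le z^m$. At most one $W_\ell$ contains both $j$ and $k$, so all entries of $Q_0$ are at most $z^m$.

Let $K$ be the upper triangular matrix of ones, and set $Q=Q_0K$. For $j\le k$,
\[
Q_{jk}=\sum_{i=j}^k(Q_0)_{ji}\in[z^R,mz^m].
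\]

\noindent\textbf{Step 3: Rank.} By telescoping,
\[
Q_R\cdots Q_1-E_R\cdots E_1=\sum_{\ell=1}^RQ_R\cdots Q_{\ell+1}P_\ell E_{\ell-1}\cdots E_1,
\]
and each term has rank at most one. Hence $A=Q-E_R\cdots E_1K$ has rank at most $R$, and $\|Q-A\|\le m^R\|K\|\le m^{R+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Write $n=NT$. Constants may depend on all quantities held fixed in the theorem.

\smallskip\noindent\textbf{Part 1: Upper bound in short panels.} We have $\widehat Z=L+\tau+\xi$, where $|L_{gt}|\le4B$ and $\E[\xi_{gt}^2]\le2\sigma^2(1/N_g+1/N_\infty)$, with $N_g$ the size of cohort $g$. Thus $\E\|\xi\|_F^2\le C/n$ for a constant $C$ that does not depend on $r$ or $B$. Take $\eps^2=C/(\alpha n)$. By Markov's inequality, $\|\xi\|_F\le\eps$ with probability at least $1-\alpha$. Since $\delta\le\delta_{m-1}$, Theorem \ref{thm:oracle} gives \eqref{eq:coverage} with $\eta=O(\eps^{1-2r/m})=O(n^{-1/2+r/m})$.

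\smallskip\noindent\textbf{Part 2: Upper bound in long panels.} Since $\delta<1/m$, we can fix an integer $J>m$ with
\begin{equation}\label{eq:J}
\frac{(J-m+1)^2/m-J}{(J+1)^2}>\delta.
\end{equation}
Let $b=\lfloor T/(J+1)\rfloor$ and $\mathcal B_j=\{jb+1,\ldots,(j+1)b\}$ for $0\le j\le J$. For $1\le j,l\le J$, let $\widehat Z^J_{jl}$ be the difference-in-differences of sample means that compares units with $G_i\in\mathcal B_j$ to the never treated, and periods in $\mathcal B_l$ to periods in $\mathcal B_0$. Then
\[
\widehat Z^J=L^J+\tau^J+\xi^J.
\]
Averaging loadings and factors within blocks shows that $\rank(L^J)\le r$ and $|L^J_{jl}|\le4B$. The entry $\tau^J_{jl}$ is the average of $\tau$ over $\mathcal B_j\times\mathcal B_l$, which is zero for $l<j$. By Assumption \ref{as:sampling}, $\E[(\xi^J_{jl})^2]\le4\sigma^2/(qb^2)=O(1/n)$.

This is a staggered design with $J$ dates and treated cells $l\ge j$. Give it the uniform target on the cells with $l>j$, each of which consists of $b^2$ treated cells of the original design. Removing $m-1$ dates leaves runs of lengths $\ell_1,\ldots,\ell_m\geq0$ with sum $J-m+1$. The number of target windows within these runs is
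\[
\sum_i\frac{\ell_i(\ell_i-1)}2\ge\frac12\left(\frac{(J-m+1)^2}m-J\right).
\]
Let $\delta^J_{m-1}$ denote \eqref{eq:delta} for the block design. A block subpopulation of size at least $\delta_{m-1}^J$ is also a subpopulation of the original design. It has the same average effect there, and its size is at least
\[
\frac{b^2}{T(T-1)}\left(\frac{(J-m+1)^2}m-J\right).
\]
By \eqref{eq:J}, this exceeds $\delta$ for large $T$. Applying Theorem \ref{thm:oracle} to $\widehat Z^J$ with size $\delta_{m-1}^J$, as in Part 1, gives the upper bound.

\smallskip\noindent\textbf{Part 3: Reduction to two structures.} In both settings, $1-\delta_m/\delta\ge c_0$ eventually, for some $c_0>0$. In long panels this follows from \eqref{eq:uniform} and $\delta>1/(m+1)$. Choose $S=\{s_1<\cdots<s_m\}$ with $\pi(U_S)=\delta_m$. Every subpopulation of size at least $\delta$ has a fraction at least $c_0$ of its mass outside $U_S$.

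Let $\eps_0=(1-2\alpha)\sigma/\sqrt n$. Suppose we have an array $H=H_1+H_2$, where each summand has rank at most $r$ and entries bounded by $B$ in absolute value, and where $|H|\le\eps_0$ in untreated cells. Let $H^\circ$ equal $H$ in treated cells and zero elsewhere, and suppose that $\underline\mu_\delta(H^\circ)\ge\Delta>0$. Consider the structures
\[
(-H_1,\ H^\circ/2)\qquad\text{and}\qquad(H_2,\ -H^\circ/2),
\]
with independent $N(0,\sigma^2)$ errors. Both satisfy Assumption \ref{as:sampling}. Their mean outcomes differ by $H-H^\circ$, which is at most $\eps_0$ in absolute value in each cell. The total variation distance between the two distributions of the data is therefore at most $\sqrt n\,\eps_0/(2\sigma)<1-2\alpha$.

The interval $I_\delta$ lies in $[\Delta/2,\infty)$ under the first structure and in $(-\infty,-\Delta/2]$ under the second. If \eqref{eq:coverage} held with $\eta<\Delta/2$, the event $\{\check\beta>0\}$ would have probability at least $1-\alpha$ under the first and at most $\alpha$ under the second. This contradicts the total variation bound, so $\mathcal R(\delta)\ge\Delta/2$.

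\smallskip\noindent\textbf{Part 4: Construction of $H$.} If $m\le2r$, take $H=BH^S$ from \eqref{eq:HS}. Part 3 applies with $\Delta=c_0B$.

If $m>2r$, let $R=2r$ and $z=(B/(2\eps_0))^{1/m}$, which is at least one for large $n$. Take $Q$ and $A$ from Lemma \ref{lem:core}, and let $\kappa=\eps_0m^{-R-1}$. Then
\[
\|\kappa A-\kappa Q\|\le\eps_0\qquad\text{and}\qquad\|\kappa A\|\le\kappa(m^2z^m+m^{R+1})\le2\eps_0z^m=B.
\]
By the singular value decomposition, $\kappa A$ is a sum of two matrices of rank at most $r$ and operator norm at most $B$. Their entries are thus bounded by $B$ in absolute value.

Let $j(g)=\min\{j:s_j\ge g\}$ and $k(t)=\max\{k:s_k\le t\}$. Define $H_{gt}=\kappa A_{j(g)k(t)}$ if both indices exist, and $H_{gt}=0$ otherwise. This operation only selects or repeats rows and columns and adds zeros, so $H$ has the decomposition required in Part 3.

Both indices exist and satisfy $j(g)\le k(t)$ exactly when $g\le s\le t$ for some $s\in S$. Since $Q$ is upper triangular, $H\ge\kappa z^R-\eps_0$ in treated cells outside $U_S$, and $|H|\le\eps_0$ in all other cells. Part 3 therefore applies, for large $n$, with
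\[
\Delta=c_0\kappa z^R-\eps_0=c_0m^{-2r-1}(B/2)^{2r/m}\eps_0^{1-2r/m}-\eps_0\asymp n^{-1/2+r/m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
Let $X=(\widehat Z-\tau)/\eps$.

\smallskip\noindent\textbf{Step 1: A bound on each synthetic control.} Let $p_s$ be the value of $\Phi$ at the submatrix of $X$ with rows $g\ge s$, and let $q_s$ be its value at the submatrix with columns $t\le s$. For $s=2,\ldots,T$, define
\[
\nu^*_s=\tfrac12(p_s-p_{s+1}+q_s-q_{s-1})\ge0.
\]
Then $\sum_s\nu^*_s=\Phi(X)\le\Gamma$.

Fix a treated cell $x=(g,t)$. Let $A$, $b$, and $c$ be as in the algorithm, divided by $\eps$. They involve only untreated cells, so they are also submatrices of $X$. Write
\[
h=1+b^\top(I+A^\top A)^{-1}b,\qquad h'=1+c^\top(I+AA^\top)^{-1}c,\qquad\widehat\omega=(I+AA^\top)^{-1}Ab,
\]
and let $d=X_{gt}-c^\top\widehat\omega=(\widetilde\tau_x-\tau_x)/\eps$. Note that $hh'=\exp(2v_x)$.

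Let $\Lambda$ contain the rows $g'>t$ of $X$, and let $\zeta$ be row $g$, written as a column vector. By the monotonicity of $\Phi$ and the formula for a rank-one update of a determinant,
\begin{align*}
\exp(p_g-p_{t+1})&\ge1+\zeta^\top(I+\Lambda^\top\Lambda)^{-1}\zeta\\
&=1+\min_\omega\big\{\|\zeta-\Lambda^\top\omega\|^2+\|\omega\|^2\big\}\\
&\ge1+\min_\omega\big\{\|b-A^\top\omega\|^2+(X_{gt}-c^\top\omega)^2+\|\omega\|^2\big\}\\
&=h+\min_u\big\{u^\top(I+AA^\top)u+(d-c^\top u)^2\big\}\\
&=h+d^2/h'.
\end{align*}
The third line keeps only column $t$ and the columns $s<g$. The fourth substitutes $\omega=\widehat\omega+u$. Since $c^\top\widehat\omega=b^\top(I+A^\top A)^{-1}A^\top c$, the transposed argument involves the same $d$ and gives $\exp(q_t-q_{g-1})\ge h'+d^2/h$. Multiplying the two inequalities and taking square roots,
\[
\exp(\nu^*[x])\ge\frac{hh'+d^2}{\sqrt{hh'}}=\exp(v_x)+d^2\exp(-v_x).
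\]
It follows that $\nu^*\in\mathcal N$ and that $|d|\le\exp\{(v_x+\nu^*[x])/2\}$. With $\eta=\eps\exp(\Gamma/k)$, we conclude that
\begin{equation}\label{eq:good}
|\widetilde\tau_x-\tau_x|\le\eta\qquad\text{whenever }\phi_{\nu^*}(x)>0.
\end{equation}

\noindent\textbf{Step 2: Overlap.} Take $\nu,\nu'\in\mathcal N$, and let $y=k(\nu+\nu')/(2\Gamma)$, whose entries sum to at most $k$. Since $v_x\le\min\{\nu[x],\nu'[x]\}$, both $\phi_\nu(x)$ and $\phi_{\nu'}(x)$ are at least $(1-y[x])_+$. By \eqref{eq:lp},
\begin{equation}\label{eq:overlap}
\E_\pi[\min\{\phi_\nu,\phi_{\nu'}\}]\ge\delta_k\ge\delta.
\end{equation}

\noindent\textbf{Step 3: Aggregation.} For $\nu\in\mathcal N$, let
\[
\psi(\nu)=\min\big\{\E_\pi[w\widetilde\tau]/\delta:\ 0\le w\le\phi_\nu,\ \E_\pi[w]=\delta\big\}.
\]
This program is feasible by \eqref{eq:overlap}, and each feasible $w$ is a subpopulation because $\phi_\nu\le1$. By linear programming duality, as in Rockafellar and Uryasev (2000),
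\[
\psi(\nu)=\max_{z\in\R}\big\{z-\E_\pi[\phi_\nu\cdot(z-\widetilde\tau)_+]/\delta\big\}.
\]
The objective is concave and piecewise linear, so its maximum is attained at one of the values $\widetilde\tau_x$. Thus $\widetilde\beta=\max_{\nu\in\mathcal N}\psi(\nu)$.

By \eqref{eq:good}, $\widetilde\beta\ge\psi(\nu^*)\ge\underline\mu_\delta(\tau)-\eta$. For any $\nu\in\mathcal N$, \eqref{eq:overlap} provides a subpopulation $w\le\min\{\phi_\nu,\phi_{\nu^*}\}$ of size $\delta$. Applying \eqref{eq:good} again gives $\psi(\nu)\le\E_\pi[w\widetilde\tau]/\delta\le\overline\mu_\delta(\tau)+\eta$. Hence $\widetilde\beta\le\overline\mu_\delta(\tau)+\eta$.
\end{proof}

\end{document}
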